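# Finite-valued BV gradients: a sharp classification and the vector-valued case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u$ be a function on $\mathbb R^n$ whose gradient has bounded variation and takes values in a finite set $A$. Moser proved that $u$ is piecewise affine off a closed $\mathcal H^{n-1}$-null set if $A$ is affinely independent, and off a closed rectifiable set if $A$ is convex independent. We determine exactly which sets $A$ have each property. The first holds if and only if $A$ is collinear or is the vertex set of a 2-neighbourly polytope, and then the singular set even has zero Minkowski content. The second holds if and only if $A$ lies in the 1-skeleton of its convex hull. We also extend both of Moser's theorems to maps $\mathbb R^n\to\mathbb R^m$ with $\min\{m,n\}\le2$, and show that the theorem on convex independent sets fails whenever $m,n\ge3$.

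## 1. Introduction

Let $n\ge2$ and $m\ge1$, let $\Omega\subset\mathbb R^n$ be open, and let $A\subset\mathbb R^{m\times n}$ be finite and nonempty. Write $\mathcal U_A(\Omega)$ for the set of locally Lipschitz maps $u:\Omega\to\mathbb R^m$ with
$$\nabla u\in BV_{\rm loc}(\Omega;\mathbb R^{m\times n}),\qquad \nabla u\in A\ \text{ a.e.}$$

A point $x$ is *regular* if some hyperplane through $x$ cuts some ball centred at $x$ into two halves on each of which $u$ is affine. For $m=1$ this means that, near $x$, the function $u$ is the maximum or minimum of two affine functions. The other points form the relatively closed *singular set* $S(u)$.

We write $|\cdot|$ for Lebesgue measure and $K^r$ for the open $r$-neighbourhood of a set $K$. "Rectifiable" means countably $\mathcal H^{n-1}$-rectifiable.

### Previous results

The best results known to me are due to Moser and concern $m=1$.

* If $A$ is affinely independent, then $\mathcal H^{n-1}(S(u))=0$. This was proved in [M1] for $n=2$ and in [M2] for all $n$.
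* If $A$ is convex independent, meaning that every point of $A$ is a vertex of its convex hull, then $S(u)$ is rectifiable [M2]. The proof also gives locally finite $\mathcal H^{n-1}$-measure.
* Examples for particular planar sets $A$ show that these hypotheses cannot simply be dropped, and that $S(u)$ can have dimension 1 for an affinely independent $A\subset\mathbb R^2$ [M1].

For vector-valued maps, which arise in elasticity, [M2] observes that these theorems can be applied to scalar projections of $u$.

### New results

Let $P=\operatorname{conv}A$. A *face* of $P$ is the set of minimisers on $P$ of a linear function $X\mapsto\Lambda:X$, where the colon is the Euclidean inner product of matrices. We say that $\Lambda$ *exposes* this face. We allow $\Lambda=0$, so $P$ is a face. Call $A$

* of **type I** if any two points of $A$ lie in a common face of dimension at most 1;
* of **type II** if it is not of type I, but each point of $A$ lies in a face of dimension at most 1;
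* of **type III** otherwise.

**Theorem 1 (complete scalar classification).** *Let $m=1$.*

(a) *If $A$ is of type I, then $\mathcal H^{n-1}(S(u))=0$ for every $u\in\mathcal U_A(\Omega)$. Moreover, $|K^r|=o(r)$ as $r\to0$ for every compact $K\subset S(u)$.*

(b) *If $A$ is of type II, then $S(u)$ is always rectifiable with locally finite $\mathcal H^{n-1}$-measure, and some $u\in\mathcal U_A(\mathbb R^n)$ has $\mathcal H^{n-1}(S(u))>0$.*

(c) *If $A$ is of type III, then some $u\in\mathcal U_A(\mathbb R^n)$ has $|S(u)|>0$.*

(d) *If $A$ is not collinear, then in suitable linear coordinates the following holds. For every compact null set $K\subset\mathbb R$ there is $u\in\mathcal U_A(\mathbb R^n)$ with $S(u)\supset K\times\{0\}\times\mathbb R^{n-2}$.*

The sets of type I are the collinear sets and the vertex sets of *2-neighbourly* polytopes, in which any two vertices span an edge. Indeed, if $\dim P\ge2$ and $a\in A$ is in the relative interior of an edge, then $a$ shares no edge with a point outside that edge.

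For $n\ge4$ there are convex independent sets of type I of every cardinality, whereas affinely independent sets have at most $n+1$ points. Any finite subset of the curve $(t,t^2,\dots,t^n)$ is an example, because the polynomial $(t-s)^2(t-s')^2$ exposes the edge between the points with parameters $s$ and $s'$. Sets of type II need not be convex independent: take the vertices and side midpoints of a triangle.

The Minkowski estimate in (a) is stronger than the conclusion of [M2] even for affinely independent sets. By (d), it cannot be improved to any fixed rate unless $A$ is collinear.

The positive statements follow from a local theorem valid for all $m$. Let $J_u$ be the approximate jump set of $\nabla u$. At $x\in J_u$, let $a^\pm(x)\in A$ be the one-sided approximate limits of $\nabla u$. At $\mathcal H^{n-1}$-a.e. other point, $\nabla u$ has an approximate limit, which we denote by $a^+(x)=a^-(x)\in A$.

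Call a face of $P$ **admissible** if it has dimension at most 1 and is exposed by a matrix of rank at most 2. If $\min\{m,n\}\le2$, every vertex and every edge is admissible.

**Theorem 2.** *Let $m\ge1$, let $A$ be any finite set, and let $u\in\mathcal U_A(\Omega)$.*

(a) *$\mathcal H^{n-1}$-almost every point $x$ for which $a^+(x)$ and $a^-(x)$ lie in a common admissible face is regular.*

(b) *If each point of $A$ lies in an admissible face, then $S(u)$ is rectifiable with locally finite $\mathcal H^{n-1}$-measure. Moreover, for every compact $K\subset S(u)$,*
$$\limsup_{r\to0}\frac{|K^r|}{r}\le C(A)\,\mathcal H^{n-1}(K).$$

(c) *If any $a,b\in A$ with $\operatorname{rank}(a-b)\le1$, including $a=b$, lie in a common admissible face, then $\mathcal H^{n-1}(S(u))=0$, and $|K^r|=o(r)$ for every compact $K\subset S(u)$.*

**Corollary 3.** *If $\min\{m,n\}\le2$, then the conclusion of Theorem 2(b) holds for all convex independent $A\subset\mathbb R^{m\times n}$, and that of Theorem 2(c) holds for all affinely independent $A$. The conclusion of Theorem 2(c) also holds for every finite $A\subset O(n)$, in every dimension.*

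Maps with gradient in $O(n)$ are the flat origami maps of [DMP]. The dimensional restriction for convex independent sets is sharp.

**Theorem 4.** *If $m,n\ge3$, there are a finite convex independent set $A\subset\mathbb R^{m\times n}$, a half-space $\Omega$, and a map $u\in\mathcal U_A(\Omega)$ with $|S(u)|>0$.*

I do not decide whether affine independence suffices when $m,n\ge3$.

As in [M2], we blow up at typical points and count jumps along lines. The new step replaces the induction on slices of the graph in [M2], which is specific to simplices. We construct a parallelepiped on which $u$ is determined by its values on the one-dimensional edges. The counterexamples use the classical pyramid construction of Cellina [C]; see also the account in [CP].

## 2. Rigidity from the edges of a parallelepiped

Fix an admissible face $E$. If $E$ is an edge, let $M\neq0$ be a matrix parallel to it. If $E$ is a vertex, let $M=0$.

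**Lemma 5.** *There is a basis $v_1,\dots,v_n$ of $\mathbb R^n$ such that, for all $i<j$, the face $E$ is exposed by a matrix $\Lambda_{ij}$ whose rows lie in $\operatorname{span}(v_i,v_j)$. If $M\ne0$, we can also arrange that $Mv_i\ne0$ for all $i$.*

*Proof.* Fix $a\in E$. The matrices exposing $E$ form the set
$$\mathcal C=\{\Lambda\mid \Lambda:M=0,\ \ \Lambda:(c-a)>0\text{ for all }c\in A\setminus E\},$$
which is relatively open in $M^\perp$. Take $\Lambda\in\mathcal C$ of rank at most 2.

We may assume that the rows of $\Lambda$ lie in a two-dimensional space $V$, with $V\not\subset\ker M$ if $M\neq0$. This is clear unless $M\ne0$, $\operatorname{rank}\Lambda=2$ and $M\Lambda^T=0$. In that case choose $v$ with $Mv\ne0$, and a nonzero $\eta$ in the range of $\Lambda$ with $\eta\cdot Mv=0$. For small $s\ne0$, the matrix $\Lambda'=\Lambda+s\,\eta\otimes v$ lies in $\mathcal C$, has rank at most 2, and satisfies $M\Lambda'^T=s\,Mv\otimes\eta\ne0$. Replace $\Lambda$ by $\Lambda'$.

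Choose pairwise linearly independent vectors $v_1^0,\dots,v_n^0\in V$, outside $\ker M$ if $M\neq0$. For each $i<j$ write
$$\Lambda=\eta_{ij}\otimes v_i^0+\zeta_{ij}\otimes v_j^0.$$
For $(v_1,\dots,v_n)$ near $(v_1^0,\dots,v_n^0)$, put
$$\Lambda_{ij}=(\eta_{ij}-s_{ij}Mv_i)\otimes v_i+\zeta_{ij}\otimes v_j,\qquad s_{ij}=\frac{\eta_{ij}\cdot Mv_i+\zeta_{ij}\cdot Mv_j}{|Mv_i|^2},$$
with $s_{ij}=0$ if $M=0$. Then $\Lambda_{ij}:M=0$, and $\Lambda_{ij}\to\Lambda$ as $(v_i)\to(v_i^0)$. Hence all the $\Lambda_{ij}$ lie in $\mathcal C$ when $(v_i)$ is close enough to $(v_i^0)$. Bases are dense among $n$-tuples of vectors, so the lemma follows. ∎

The conclusion is unaffected if the $v_i$ are multiplied by nonzero scalars.

**Lemma 6.** *Let $Q$ be a closed parallelepiped with edges parallel to the basis of Lemma 5. Let $u,w$ be Lipschitz maps on a neighbourhood of $Q$, with $\nabla u\in P$ and $\nabla w\in E$ a.e. If $u=w$ on all one-dimensional edges of $Q$, then $u=w$ on $Q$.*

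*Proof.* There is a constant $C$ such that
$$\operatorname{dist}(X,\mathbb RM)\le C\,\Lambda_{ij}:X\qquad\text{for all }X\in P-E\text{ and }i<j.\tag{1}$$
To see this, consider $X=c-e$ with $c\in A$ and $e\in A\cap E$. If $c\in E$, both sides vanish. Otherwise $\Lambda_{ij}:X>0$. So (1) holds for these finitely many matrices when $C$ is large. By convexity it holds on their convex hull $P-E$.

Let $z=u-w$, and let $z_\delta$ be its standard mollifications. Then $z_\delta\to z$ uniformly on $Q$, and $\nabla z_\delta\in P-E$ at every point of $Q$.

We show by induction on $k$ that $z$ vanishes on every $k$-dimensional face $F$ of $Q$. The case $k=1$ is the hypothesis. Let $k\ge2$, so that $z=0$ on the relative boundary $\partial F$. Choose $i<j$ with $v_i,v_j$ parallel to $F$, and write $\Lambda_{ij}=\eta\otimes v_i+\zeta\otimes v_j$. By (1) and integration along segments in $F$,
$$\int_F\operatorname{dist}(\nabla z_\delta,\mathbb RM)\,d\mathcal H^k\le C\int_F\big(\eta\cdot\partial_{v_i}z_\delta+\zeta\cdot\partial_{v_j}z_\delta\big)\,d\mathcal H^k\le C'\sup_{\partial F}|z_\delta|\longrightarrow0.$$

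Fix a component $z^l$. Choose a unit vector $\tau\in\operatorname{span}(v_i,v_j)$ orthogonal to the $l$-th row of $M$. Then $|\partial_\tau z^l_\delta|\le\operatorname{dist}(\nabla z_\delta,\mathbb RM)$. Integrating along segments parallel to $\tau$ gives
$$\int_F|z_\delta^l|\,d\mathcal H^k\le C''\Big(\sup_{\partial F}|z_\delta|+\int_F|\partial_\tau z_\delta^l|\,d\mathcal H^k\Big)\longrightarrow0.$$
Thus $z=0$ on $F$. The case $k=n$ is the claim. ∎

## 3. An $\varepsilon$-regularity theorem

Let $\iota$ map $A$ bijectively onto the vertices of a regular simplex with side length 1. For $u\in\mathcal U_A(\Omega)$, put $\chi_u=\iota\circ\nabla u$. Since $\iota$ is bi-Lipschitz, $\chi_u$ is in $BV_{\rm loc}$ and has jump set $J_u$. We use the following standard facts from [AFP].

**(F1)** The set $J_u$ is rectifiable, $\nabla u$ has an approximate limit at $\mathcal H^{n-1}$-a.e. point outside $J_u$, and $|D\chi_u|=\mathcal H^{n-1}\llcorner J_u$. In particular, this measure is locally finite. (Theorem 3.78 and Section 4.4.)

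**(F2)** As $r\to0$, the ratio $r^{1-n}\mathcal H^{n-1}(J_u\cap B_r(x))$ tends to $\omega_{n-1}$ at $\mathcal H^{n-1}$-a.e. $x\in J_u$, and to $0$ at $\mathcal H^{n-1}$-a.e. $x\notin J_u$. Here $\omega_{n-1}$ is the volume of the unit ball in $\mathbb R^{n-1}$. (Theorems 2.56 and 2.63.)

**(F3)** If $f_k\to f$ in $L^1(B_1)$ and $|Df_k|(B_1)\to|Df|(B_1)<\infty$, then $|D_vf_k|(B_1)\to|D_vf|(B_1)$ for every vector $v$. (Reshetnyak's continuity theorem, Theorem 2.39.)

**(F4)** For a unit vector $v$, the quantity $|D_vf|(B_1)$ is the integral over $y\in v^\perp$ of the essential variation of $f$ on the chord $B_1\cap(y+\mathbb Rv)$. (Theorem 3.103.)

**Proposition 7.** *Let $a,b\in A$ lie in a common admissible face $E$, with $b-a=\xi\otimes\nu$ and $|\nu|=1$. We allow $\xi=0$. Let $g=a$ on $\{x\cdot\nu<0\}$ and $g=b$ on $\{x\cdot\nu>0\}$. Put $\beta=\omega_{n-1}$ if $a\neq b$, and $\beta=0$ if $a=b$.*

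*There are $\varepsilon,\theta>0$ such that every $u\in\mathcal U_A(B_1)$ with*
$$\int_{B_1}|\nabla u-g|\,dx\le\varepsilon,\qquad\mathcal H^{n-1}(J_u)\le\beta+\varepsilon\tag{2}$$
*has the form $u(x)=c+ax+(x\cdot\nu-t)_+\,\xi$ on $B_\theta$, for some $c\in\mathbb R^m$ and $t\in\mathbb R$.*

*Proof.* **Step 1: the parallelepiped.** Take the basis of Lemma 5. If $a\ne b$, then $M$ is a multiple of $\xi\otimes\nu$, so $v_n\cdot\nu\ne0$. If $a=b$, then $\nu$ plays no role in the statement, and we choose it with $v_n\cdot\nu\ne0$. Rescale the $v_i$ so that
$$v_n\cdot\nu>\sum_{i<n}|v_i\cdot\nu|,\qquad Q_0:=\Big\{\sum_is_iv_i:\ |s_i|\le1\Big\}\subset B_{1/2}.$$
Fix $\theta>0$ so small that, whenever $|x_0|<\theta$, the set $Q=x_0+Q_0$ has the following properties:

* $B_\theta\subset Q\subset B_1$;
* its bottom facet ($s_n=-1$) lies in $\{x\cdot\nu<0\}$;
* its top facet ($s_n=1$) lies in $\{x\cdot\nu>0\}$.

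Suppose that no $\varepsilon$ works with this $\theta$. Then there are maps $u_k$ satisfying (2) with $\varepsilon=1/k$, none of which has the stated form on $B_\theta$.

**Step 2: good lines.** Let $\chi_k=\chi_{u_k}$ and $\chi=\iota\circ g$. Then $\chi_k\to\chi$ in $L^1(B_1)$. By (2), (F1) and lower semicontinuity,
$$|D\chi_k|(B_1)\to\beta=|D\chi|(B_1).$$

Fix $v=v_i/|v_i|$. Let $N_k(y)$ and $N(y)$ be the essential variations of $\chi_k$ and $\chi$ on the chord $B_1\cap(y+\mathbb Rv)$. By the choice of $\iota$, these are the numbers of jumps on the chord. In particular, $N(y)\in\{0,1\}$. By (F3) and (F4), $\int N_k\to\int N$.

Pass to a subsequence such that $\chi_k\to\chi$ in $L^1$ on almost every chord. Then $\liminf N_k\ge N$ a.e., and dominated convergence gives $\int(N-N_k)_+\to0$. Hence
$$\int|N_k-N|=\int(N_k-N)+2\int(N-N_k)_+\longrightarrow0.$$
These functions are integer-valued. So, along a further subsequence, for a.e. $y$ we have $N_k(y)=N(y)$ for all large $k$.

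Do this for $i=1,\dots,n$. Since $A$ is finite and the restrictions converge in $L^1$, almost every chord parallel to $v_i$ has the following properties.

* If $g$ has no jump on the chord, then $\nabla u_k=g$ a.e. on it for all large $k$.
* If $g$ has one jump, then for all large $k$ the restriction of $\nabla u_k$ has exactly one jump, with the values $a,b$ in the same order as for $g$. The jump point converges to that of $g$.
* For every $k$, the derivative of $u_k$ in direction $v_i$ equals $(\nabla u_k)v_i$ a.e. on the chord. This follows from Fubini's theorem.

For a.e. $x_0\in B_\theta$, every edge of $Q=x_0+Q_0$ lies on such a chord. Fix one such $x_0$.

**Step 3: the values on the edges.** Let $k$ be large, and put $\tilde u(x)=u_k(x)-ax$. The edges of the bottom facet form a connected set on which $\nabla u_k=a$. So $\tilde u$ equals a constant $c$ there. Similarly, $\tilde u=c'+(x\cdot\nu)\xi$ on the edges of the top facet, for a constant $c'$.

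Suppose that $\xi\ne0$. On each edge $e$ parallel to $v_n$, Step 2 gives
$$\tilde u=c+(x\cdot\nu-t_e)_+\,\xi,$$
where $t_e\to0$ as $k\to\infty$. Evaluating at the top endpoint gives $c'=c-t_e\xi$. Therefore $t_e=t$ does not depend on $e$. For large $k$, the hyperplane $\{x\cdot\nu=t\}$ separates the bottom facet from the top facet.

If $\xi=0$, then $\tilde u=c$ on all edges, and we put $t=0$.

In both cases, $u_k$ agrees on all edges of $Q$ with
$$w(x)=c+ax+(x\cdot\nu-t)_+\,\xi.$$
Since $\nabla w\in\{a,b\}\subset E$ a.e., Lemma 6 gives $u_k=w$ on $Q\supset B_\theta$. This is a contradiction. ∎

## 4. Proofs of the regularity statements

**Proof of Theorem 2(a).** Let $x$ be a point where $a=a^-(x)$ and $b=a^+(x)$ exist, lie in a common admissible face, and the density statement in (F2) holds. Put
$$u_r(y)=\frac{u(x+ry)-u(x)}{r}.$$
As $r\to0$, the gradients $\nabla u_r$ converge in $L^1(B_1)$ to a function $g$ equal to $a$ and $b$ on the two sides of a hyperplane $\nu^\perp$. As a limit of gradients, $g$ is curl-free, so $b-a=\xi\otimes\nu$ for some $\xi$.

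By (F2), $u_r$ satisfies (2) for small $r$. Proposition 7 shows that $x$ is regular. ∎

**Proof of Theorem 2(b) and (c).** Let $\mu=\mathcal H^{n-1}\llcorner J_u$. Let $\Sigma\supset S(u)$ be the set of points that have no neighbourhood on which $u$ is affine. Under the hypothesis of (b), we claim that there is $\gamma=\gamma(A)>0$ such that
$$\mu(B_r(x))\ge\gamma r^{n-1}\qquad\text{whenever }x\in\Sigma\text{ and }B_r(x)\subset\Omega.\tag{3}$$

By scaling, take $B_r(x)=B_1$, and suppose that $\mu(B_1)<\gamma$. Let $\bar\chi$ be the mean of $\chi_u$ on $B_1$. Choose $a\in A$ with $\iota(a)$ nearest to $\bar\chi$. Then $|\chi_u-\iota(a)|\le2|\chi_u-\bar\chi|$ a.e. The Poincaré inequality in $BV$ therefore gives
$$\int_{B_1}|\nabla u-a|\,dx\le C\gamma.$$
For small $\gamma$, Proposition 7 with $b=a$ shows that $u$ is affine near the centre. This proves (3).

The rest is the standard use of a lower density bound. By (3) and (F2), $\mathcal H^{n-1}(\Sigma\setminus J_u)=0$. So $S(u)$ is rectifiable and has locally finite measure.

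For compact $K\subset S(u)$ and small $r$, take a maximal family of disjoint balls $B_r(x_i)$ with $x_i\in K$. They lie in $K^r$, and the balls $B_{3r}(x_i)$ cover $K^r$. By (3),
$$|K^r|\le C\gamma^{-1}r\,\mu(K^r).$$
Since $\mu(K^r)\to\mu(K)\le\mathcal H^{n-1}(K)$, part (b) follows.

We saw above that $\operatorname{rank}(a^+(x)-a^-(x))\le1$ wherever these limits exist. Under the hypothesis of (c), part (a) therefore gives $\mathcal H^{n-1}(S(u))=0$. Part (b) then gives $|K^r|=o(r)$. ∎

Taking $m=1$ proves Theorem 1(a) and the first assertion of Theorem 1(b).

**Proof of Corollary 3.** The first sentence is immediate, since any two vertices of a simplex span an edge.

Let $A\subset O(n)$, and let $a,b\in A$ satisfy $\operatorname{rank}(a-b)\le1$. Put $Y=\ker(a-b)$. An isometry defined on a hyperplane has only two orthogonal extensions. So the only elements of $A$ that agree with $a$ on $Y$ are $a$ and $b$.

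We can therefore choose a unit vector $\tau\in Y$ with $c\tau\ne a\tau$ for all $c\in A\setminus\{a,b\}$. For $\Lambda=-a\tau\otimes\tau$ and $c\in A$, we have $\Lambda:c=-a\tau\cdot c\tau\ge-1$, with equality exactly when $c\in\{a,b\}$. Thus $[a,b]$ is an admissible face, and Theorem 2(c) applies. ∎

## 5. Sharpness in the scalar case

We use the following elementary construction here and in Section 6. Let $H\ne\{0\}$ be a linear subspace of $\mathbb R^k$. Let $K\subset H$ be a compact set that is nowhere dense in $H$ and has positive measure in $H$, such as a product of fat Cantor sets.

For each $i$, choose a finite subset of $H\setminus K$ within Hausdorff distance $1/i$ of $K$. Enumerate the union of these sets as distinct points $y_1,y_2,\dots$. Their set of accumulation points is exactly $K$. We can therefore choose radii $r_j>0$ such that
$$\text{the balls }B_{2r_j}(y_j)\subset\mathbb R^k\text{ are disjoint},\qquad r_j\le2^{-j-1}\min\{1,\operatorname{dist}(y_j,K)\}.\tag{4}$$

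The union of the balls $B_{r_j}(y_j)$ has Lebesgue density zero at each $y\in K$. Indeed, if $B_{r_j}(y_j)$ meets $B_\rho(y)$, then $r_j\le2^{-j}\rho$, and the least such $j$ tends to infinity as $\rho\to0$.

The next proposition shows that, for $m=1$, Theorem 2(a) is sharp for every individual pair $a,b$.

**Proposition 8.** *Let $m=1$, and suppose that $a,b\in A$ lie in no common face of dimension at most 1. Then there are $u\in\mathcal U_A(\mathbb R^n)$ and a set $Z\subset S(u)$ on which $\{a^-,a^+\}=\{a,b\}$, such that $\mathcal H^{n-1}(Z)>0$ if $a\ne b$, and $|Z|>0$ if $a=b$.*

*Proof.* Let $G$ be the smallest face containing $(a+b)/2$. It contains $a$ and $b$, so $k=\dim G\ge2$. The point $(a+b)/2$ lies in its relative interior.

After subtracting a linear function and rotating, we may assume that $a=-b$, that $G\subset\mathbb R^k\times\{0\}$, and that $0$ is interior to $G$ in $\mathbb R^k$. We construct $u$ as a function of $y\in\mathbb R^k$ alone. Put
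$$w(y)=|b\cdot y|,\qquad H=\{y:b\cdot y=0\},\qquad h(y)=\min_{c\in A\cap G}c\cdot y.$$
There is $\kappa>0$ with $h(y)\le-\kappa|y|$. Hence $\psi=(\kappa+h-w)_+$ is supported in $\overline{B_1}$. It is piecewise affine with finitely many polyhedral pieces. The function $w+\psi=\max\{w,\kappa+h\}$ has gradient in $A$ a.e. and a strict local maximum at $0$.

Take $K,y_j,r_j$ as above for this $H$, and set
$$u(y)=w(y)+\sum_jr_j\,\psi\Big(\frac{y-y_j}{r_j}\Big).$$
The summands have disjoint supports. The function $w$ is positively 1-homogeneous and invariant under translations in $H$. So $u$ is Lipschitz and $\nabla u\in A$ a.e. Since $k\ge2$,
$$|D\nabla(u-w)|(\mathbb R^k)\le|D\nabla\psi|(\mathbb R^k)\sum_jr_j^{k-1}<\infty.$$

Each $y_j$ is a strict local maximum of $u$ in $\mathbb R^k$. At a regular point, $u$ is locally affine along some line parallel to $\mathbb R^k$, again because $k\ge2$. Hence $\{y_j\}\times\mathbb R^{n-k}\subset S(u)$.

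As $S(u)$ is closed, it contains $Z=K\times\mathbb R^{n-k}$. By the density statement after (4), $\nabla u$ has the same one-sided limits on $Z$ as $\nabla w$. Finally, $H$ is a hyperplane of $\mathbb R^k$ if $a\ne b$, and is all of $\mathbb R^k$ if $a=b$. So $Z$ has the stated measure. ∎

This completes the proof of Theorem 1(b) and (c).

**Proof of Theorem 1(d).** After adding a linear function and changing variables linearly, we may assume that $A\supset\{0,\,e_2+e_1,\,e_2-e_1\}$. We construct $u$ as a function of $(y,t)=(x_1,x_2)$, using only these three gradients. We may assume that $K\neq\emptyset$.

Remove more and more of the gaps of $K$ from $[\min K,\max K]$. Since $|K|=0$, this gives sets $U_1\supset U_2\supset\dots\supset K$ with $|U_k|\le2^{-k}$, each a finite union of possibly degenerate closed intervals. Let $Z_k\subset K$ be the set of their endpoints, and put $d_k=\operatorname{dist}(\cdot,Z_k)$. Then
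$$d_{k+1}\le d_k,\qquad d_{k+1}=d_k\text{ outside }U_k,\qquad d_k\le2^{-k}\text{ on }K.$$
Define
$$\delta_k=\frac{2^{-k}}{\#Z_k},\qquad h_k=\sum_{j\ge k}\delta_j,\qquad u(y,t)=\sum_{k\ge1}\min\big\{(t-d_k(y)-h_{k+1})_+,\ \delta_k\big\}.$$

Almost everywhere, the gradient of the $k$-th term is $(-d_k'(y),1)=(\pm1,1)$ on the strip
$$\Gamma_k=\{d_k(y)+h_{k+1}<t<d_k(y)+h_k\},$$
and zero elsewhere. These strips are disjoint, so $u$ is Lipschitz and $\nabla u\in A$ a.e.

The gradient of the $N$-th partial sum can jump only on the following sets:

* the vertical segments in $\Gamma_k$ above the corners of $d_k$, of total length at most $2\,\#Z_k\,\delta_k=2^{1-k}$ for each $k$;
* the parts above $U_k$ of the lower boundary of $\Gamma_k$ and the upper boundary of $\Gamma_{k+1}$, of total length at most $2\sqrt2\cdot2^{-k}$ for each $k$;
* the upper boundary of $\Gamma_1$ and the lower boundary of $\Gamma_N$, which are graphs of 1-Lipschitz functions.

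The total length is locally bounded, uniformly in $N$. Hence $\nabla u\in BV_{\rm loc}$.

We have $u=0$ for $t\le0$, and $u(y,t)>0$ for $y\in K$ and $t>0$. Suppose that a point with $y\in K$ and $t=0$ were regular. Its separating hyperplane would have to be $\{t=0\}$, since otherwise $u$ would vanish on both half-balls. The gradient on the upper side would then be a nonzero multiple of $e_2$. This is not one of our three gradients, so the point is singular. ∎

## 6. Proof of Theorem 4

It suffices to treat $m=n=3$, since we can add zero components and dummy variables. The main task is to construct a nonzero map supported in a half-infinite tube, whose gradient takes finitely many values on a sphere through $0$.

**Step 1: a tetrahedron and a screw motion.** On $\mathbb R^3$ put
$$\ell_0=-\frac{x_3}{26},\qquad\ell_1=x_2,\qquad\ell_{2,3}=2\pm4x_1-12x_2+x_3,\qquad f=\min_{0\le i\le3}\ell_i.$$
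The set $\{f\ge-1\}$ is compact. For $\xi=(0,1,13)$ we have
$$\xi\cdot\nabla\ell_0=-\tfrac12,\qquad\xi\cdot\nabla\ell_i=1\quad(i=1,2,3).\tag{5}$$
Let $\sigma(x)=(x_2,x_3,x_1-1)$, and let $R$ be its linear part. Then $R$ is orthogonal, $R^3=I$, and $\sigma^3(x)=x-(1,1,1)$.

The triangle $\Delta=\{f=\ell_0=0\}$ has vertices $(\pm\frac12,0,0)$ and $(0,\frac16,0)$. Their images under $\sigma$ are
$$(0,0,-\tfrac12),\qquad(0,0,-\tfrac32),\qquad(\tfrac16,0,-1).$$
At these three points $\ell_1=0$, while $\ell_0,\ell_2,\ell_3>0$. So $\ell_1$ is strictly the smallest of the four functions near $\sigma(\Delta)$. Also, $\ell_1\circ\sigma=-26\,\ell_0$. By compactness there is $h\in(0,1]$ such that
$$f(x)=\ell_0(x),\ \ |f(x)|\le h\quad\Longrightarrow\quad f=\ell_1\text{ near }\sigma(x),\ \ f(\sigma(x))=-26f(x).\tag{6}$$

**Step 2: a tube with positive divergence.** For integers $j\le0$ put
$$h_j=26^jh,\qquad f_j=f\circ\sigma^j,\qquad\varphi_j=\min\{(f_j+h_j)_+,\,2h_j\},$$
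and define
$$v=\sum_{j\le0}\varphi_j\,R^{-j}\xi.$$
The function $\varphi_j$ is supported in $T_j=\{f_j\ge-1\}$, and $T_{j-3}=T_j-(1,1,1)$. So the sets $T_j$ have bounded overlap and lie in a tube around a half-line. It follows that $v$ is Lipschitz and that $\nabla v$ takes finitely many values.

Call $j$ *active* at $x$ if $|f_j(x)|<h_j$. For a.e. $x$, we have $\nabla v(x)=0$ if no index is active, and
$$\operatorname{tr}\nabla v(x)=\sum_{j\text{ active}}\xi\cdot(\nabla f)(\sigma^jx).$$
By (5), each term is $1$ or $-\frac12$. If an index $j\le-1$ contributes $-\frac12$, then (6) shows that $j+1$ is active and contributes $1$.

Consequently, at a.e. $x\notin T_0$, either no index is active and $\nabla v(x)=0$, or $\operatorname{tr}\nabla v(x)\ge\frac12$. The second case occurs on a set of positive measure in each $T_j$ disjoint from $T_0$.

**Step 3: moving the gradients onto a sphere.** Each unit lattice cube meets boundedly many $T_j$. For these $j$, cut the cube by all the planes
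$$\{\ell_i\circ\sigma^j=\ell_{i'}\circ\sigma^j\}\quad(i\ne i'),\qquad\{\ell_i\circ\sigma^j=\pm h_j\}.$$
This divides each cube into a bounded number of convex cells, on each of which $v$ is affine. The inner unit normals of the facets of all cells belong to one finite set $\mathcal N$.

Let $A_0$ be the finite set of those gradients of $v$ on cells that have positive trace. Choose $\lambda>0$ with $|X|^2<2\lambda\operatorname{tr}X$ for all $X\in A_0$. Then $A_0$ lies strictly inside the sphere
$$\mathbb S=\{Y\in\mathbb R^{3\times3}:|Y-\lambda I|=|\lambda I|\},$$
and $0\in\mathbb S$. For $X\in A_0$ and $\nu\in\mathcal N$, choose $s(X,\nu)>0$ with $X+s(X,\nu)\,e_1\otimes\nu\in\mathbb S$.

On each cell $\bigcap_i\{x\cdot\nu_i\ge c_i\}$ on which $\nabla v=X\in A_0$, add to $v$ the pyramid
$$e_1\min_i\big[s(X,\nu_i)(x\cdot\nu_i-c_i)\big].$$
It vanishes on the boundary of the cell. The resulting map $\tilde v$ is Lipschitz and supported in $\bigcup_jT_j$. Almost everywhere outside $T_0$, its gradient belongs to a finite subset of $\mathbb S$.

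Each unit cube is divided into boundedly many convex sets on which $\tilde v$ is affine, and each of these has surface area at most 6. Thus $|D\nabla\tilde v|$ is uniformly bounded on closed unit cubes. Moreover, $\tilde v$ is nonconstant on each modified cell, because it agrees with the nonconstant affine map $v$ on the boundary of that cell.

Apply a rigid motion of the domain so that the tube runs along the negative $x_3$-axis and $T_0\subset\{x_3>0\}$. Then shrink domain and target by the same large factor. Write $x=(x',x_3)$ and $\Omega=\{x_3<0\}$. We obtain a Lipschitz map $W:\Omega\to\mathbb R^3$ with these properties:

1. $\nabla W\in A$ a.e., where $A$ is a finite subset of a Euclidean sphere and $0\in A$. In particular, $A$ is convex independent.
2. $W=0$ for $|x'|\ge1$.
3. $|D\nabla W|(\{-L<x_3<0\})\le CL$ for all $L\ge1$.
4. $W$ does not vanish identically on any slab $\{t-1<x_3<t\}$ with $t\le0$.

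**Step 4: accumulating thin tubes.** Take $K,y_j,r_j$ as in (4), with $H=\mathbb R^2$. On $\Omega$ put
$$u(x)=\sum_jr_j\,W\Big(\frac{x'-y_j}{r_j},\frac{x_3}{r_j}\Big).$$
The summands have disjoint supports, so $u$ is Lipschitz and $\nabla u\in A$ a.e. By property 3, for $L\ge1$,
$$|D\nabla u|(\{-L<x_3<0\})\le\sum_jr_j^2\,\frac{CL}{r_j}<\infty.$$
Thus $u\in\mathcal U_A(\Omega)$.

Every neighbourhood of a point of $K\times(-\infty,0)$ contains a cylinder $B_{2r_j}(y_j)\times(t-r_j,t)$ for some $j$ and some $t<0$. By properties 2 and 4, $u$ vanishes on an open subset of this cylinder, but not on all of it. So $u$ is not affine near any point of $K\times(-\infty,0)$.

A regular point near which $u$ is not affine belongs to $J_u$, and $|J_u|=0$. Hence almost every point of $K\times(-\infty,0)$ is singular. Since $K$ has positive area, $|S(u)|>0$. ∎
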